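\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newcounter{NN}
\newtheorem{notation}[NN]{Notation}
\newtheorem{lemma}[NN]{Lemma}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{corollary}[NN]{Corollary}
\newtheorem{example}[NN]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\A{\mathbf{A}}
\def\M{\mathbf{M}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\f{\mathbf{f}}
\def\g{\mathbf{g}}
\def\p{\mathbf{p}}
\def\E{\mathcal{E}}

\begin{document}

\title{Lotka-Volterra systems with linear Darboux polynomials:\\
linear and birational classification in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the homogeneous $n$-component Lotka-Volterra systems with finitely many linear Darboux polynomials for every $n$, extending van der Kamp's classification for $n\leq5$. The admissible hypergraphs come from spanning trees in graphs glued from cycles and complete graphs. We determine when two of them are equivalent, and we count the parameters, the independent Darboux integrals and the classes. We then prove that a very general member of each class is birationally rigid. Hence the classification is unchanged if one allows all birational transformations and rational changes of time. In particular, very general tree-systems of nonisomorphic trees are not birationally equivalent, which is a strong form of van der Kamp's conjecture.
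\end{abstract}

\section{Introduction}
In \cite{QTMK,trees}, each tree on $n$ vertices was shown to yield a superintegrable $(3n-2)$-parameter family of homogeneous Lotka-Volterra (LV) systems
\begin{equation}\label{LV}
\dot x_i=x_i\sum_{j=1}^nA_{i,j}x_j,\qquad i=1,\ldots,n.
\end{equation}
These tree-systems have a linear Darboux polynomial (DP) in two variables for each edge of the tree. Van der Kamp \cite{vdK} allowed linear DPs in any number of variables, and recorded their supports as the edges of a hypergraph. He called the hypergraphs that occur admissible, and called two of them LV-equivalent if their systems are related by a linear transformation. By going through the hypergraphs of order $n\leq5$ he found all equivalence classes of those orders, among them a superintegrable one which contains no tree. He also conjectured that nonisomorphic trees are never LV-equivalent, and checked this for $n<9$.

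We solve the classification problem for all $n$, and for a much larger group of transformations. Theorem \ref{main} describes the admissible hypergraphs and their linear equivalence. Theorem \ref{bir} shows that very general members of inequivalent classes cannot be related by any birational map, even if time is rescaled by a rational function. The second result does not follow from the first: special members of inequivalent classes can be birationally conjugate, see Example \ref{special}.

Some of our tools come from other areas. Vector fields with prescribed linear DPs are the logarithmic derivations of a hyperplane arrangement. Toh\u{a}neanu \cite{Toh} classified the arrangements of rank three which have a nontrivial quadratic one. For graphic arrangements, M\"uhlherr \cite{Mue} constructed generators from separators of the graph. We use her vector fields in Prop.~\ref{suff}, and Lemma \ref{meet} is related to her argument with disjoint paths. The graphs which turn up were characterised by Jamison and Mulder, cf.~\cite{CO}. The idea behind our rigidity theorem is that canonical forms of a foliation with mild singularities are birational invariants, as is well known for surfaces \cite{Bru,PS}. We give a direct proof in any dimension, based on Kovalevskaya exponents \cite{Gor}.

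Section \ref{s2} collects properties of linear DPs. In section \ref{s3} we find the graphs formed by these DPs. Section \ref{s4} contains the linear classification and the counting results, and section \ref{s5} the birational classification.

\section{Linear Darboux polynomials and their cofactors}\label{s2}
We work over $\C$. Let $V$ be the space of linear forms in $\x$. We view a homogeneous quadratic vector field as the derivation $\theta:P\mapsto\dot P$. A nonzero $P\in V$ is a linear DP if $\theta P=C_PP$ for some cofactor $C_P\in V$. If $\E$ is the Euler derivation and $L\in V$, then $\theta+L\E$ has the same linear DPs as $\theta$, with cofactors $C_P+L$.

\begin{notation}
From now on DP means linear DP, and proportional DPs are identified. The span of a set $F$ of DPs is $\langle F\rangle$, and its dimension is the rank of $F$. A circuit is a minimal dependent set. The set $F$ is connected if any two of its elements lie in a circuit within $F$. It is a flat if it contains every DP in $\langle F\rangle$.
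\end{notation}

These are the usual notions for the matroid of DPs \cite{Ox}. The union of two intersecting connected sets is connected, and so is the flat spanned by a connected set. The spans of the maximal connected sets form a direct sum.

For an LV-system, any independent set of DPs extends to a basis of $V$ which consists of DPs. In such a basis the system again has the form \eqref{LV}, so the next lemma applies to all these bases.

\begin{lemma}[{\cite[Lemma 2]{vdK}}]\label{supp}
The form $\sum_{i\in I}\alpha_ix_i$, with all $\alpha_i\neq0$, is a DP of \eqref{LV} if and only if
\begin{align}
A_{i,j}&=A_{h,j} &&(i,h\in I,\ j\notin I),\label{out}\\
\alpha_i(A_{i,j}-A_{j,j})+\alpha_j(A_{j,i}-A_{i,i})&=0&&(i,j\in I).\label{in}
\end{align}
Its cofactor is $\sum_{j\in I}A_{j,j}x_j+\sum_{j\notin I}A_{i,j}x_j$, for any $i\in I$.
\end{lemma}

An LV-system is of {\em finite type} if it has finitely many DPs. Equivalently, for each support $I$ that occurs, \eqref{in} determines $\alpha$ up to a factor. This means that every DP is a general solution in the sense of \cite{vdK}, which is the case classified there.

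\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item In a system of finite type, distinct DPs have distinct cofactors and distinct supports. In particular, a plane in $V$ contains at most three DPs.
\item Let $P_0,\ldots,P_r$ be a circuit, scaled so that $P_0=P_1+\cdots+P_r$. There is a skew-symmetric $r\times r$ matrix $S$ such that $C_{P_i}-C_{P_0}=\sum_{j=1}^rS_{i,j}P_j$ for $i=1,\ldots,r$.
\item If $F$ is connected and $P\in F$, then $\theta-C_P\E$ maps $\langle F\rangle$ into $\mathrm{Sym}^2\langle F\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) All linear combinations of DPs with a common cofactor are DPs, and the cofactor depends only on the support. (b) Take $x_i=P_i$ for $1\le i\leq r$ in Lemma \ref{supp}, and put $S_{i,j}=A_{i,j}-A_{j,j}$. (c) By (b), the cofactors of any two elements of $F$ differ by an element of $\langle F\rangle$.
\end{proof}

\begin{lemma}\label{meet}
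Let $F$ be a connected set of DPs and $Q$ any set of DPs. If $\langle F\rangle\cap\langle Q\rangle$ is a line $\langle\ell\rangle$, then $\ell$ is a DP.
\end{lemma}
\begin{proof}
Take $P\in F$. The quadratic form $q=\theta\ell-C_P\ell$ lies in $\mathrm{Sym}^2\langle F\rangle$, and also in the ideal generated by $Q$. There is a projection $V\to\langle F\rangle$ which maps $\langle Q\rangle$ onto $\langle\ell\rangle$. The induced ring homomorphism fixes $q$ and maps that ideal into $(\ell)$. So $\ell$ divides $q$.
\end{proof}

\section{Closed graphs}\label{s3}
A connected simple graph is called {\em closed} ($\Theta_3$-closed in \cite{CO}) if any two vertices joined by three internally disjoint paths are adjacent. By a {\em tile} we mean a cycle $C_m$ with $m\geq4$ or a complete graph $K_m$ with $m\geq3$. A graph is {\em tiled} if it arises from a single edge by successively gluing on tiles, each along one existing edge, which is kept. The theorem of Jamison and Mulder, cf.~\cite{CO}, states that a connected graph is closed if and only if all its blocks are tiled.

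An induced cycle or a clique cannot have vertices on both sides of a glued edge. So the tiles of a closed graph are its induced cycles of length at least four and its maximal cliques of order at least three.

A connected graph $G$ {\em represents} a set $F$ of linear forms if there are affinely independent $z_v\in V$, one for each vertex, such that $F$ consists of the forms $P_e=z_u-z_v$ for the edges $e=uv$, up to factors. Circuits of $F$ then correspond to cycles of $G$.

\begin{proposition}[Necessity]\label{nec}
The DPs of an $n$-component LV-system of finite type are represented by a closed graph on $n+1$ vertices.
\end{proposition}
\begin{proof}
We show that each connected flat $F$ is represented by a tiled graph. The claim follows by translating the graphs of the maximal connected flats so that they share one vertex. We use induction on the rank $r$ of $F$, the case $r=1$ being trivial.

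Let $F'\subsetneq F$ be a connected flat of maximal rank, and let $W=\langle F'\rangle$. If $\dim W=1$, every circuit in $F$ spans $\langle F\rangle$. Then all elements outside a basis of $F$ have the same support. By Lemma \ref{basic}(a), $F$ is a circuit, and it is represented by a cycle.

So let $\dim W\geq2$, and let the tiled graph $G'$ represent $F'$. An {\em ear} is a minimal set $Q\subset F\setminus F'$ with $\langle Q\rangle\cap W\neq0$. Ears exist, because some circuit meets both $F'$ and $F\setminus F'$. By minimality, an ear $Q$ is independent, and $\langle Q\rangle\cap W=\langle\ell\rangle$ where $\ell$ involves every element of $Q$. By Lemma \ref{meet}, $\ell\in F'$. Thus $Q\cup\{\ell\}$ is a circuit and $F'\cup Q$ is connected. By the choice of $F'$, the set $F'\cup Q$ spans $\langle F\rangle$. Hence all ears have the same size $d=r-\dim W+1$, and $2\leq d<r$.

{\em Case $d\geq3$.} Fix an ear $Q$, and suppose there is a $P\in F\setminus(F'\cup Q)$.

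If $P\in\langle Q\rangle$, apply the induction hypothesis to the flat spanned by the circuit $Q\cup\{\ell\}$. It shows that $P$ is a chord of the corresponding cycle. Then $\ell$ lies on a shorter cycle, whose other edges are not in $F'$. This gives an ear of size less than $d$, a contradiction.

If $P\notin\langle Q\rangle$, let $Q_0$ be $Q$ with one element removed. Then $\langle F\rangle=W\oplus\langle Q_0\rangle$, and $P=w+y$ with nonzero $w\in W$ and $y\in\langle Q_0\rangle$. We have
\[
W\cap\langle Q_0\cup\{P\}\rangle=\langle w\rangle,\qquad
\langle Q\cup\{\ell\}\rangle\cap\langle P,w\rangle=\langle y\rangle .
\]
By Lemma \ref{meet}, first $w$ and then $y$ is a DP. So $\{P,y\}$ is an ear of size two, again a contradiction.

Therefore $F=F'\cup Q$, which is represented by $G'$ with a cycle glued along $\ell$.

{\em Case $d=2$.} Now $W$ is a hyperplane in $\langle F\rangle$. Scale the elements $y_0,\ldots,y_s$ of $F\setminus F'$ to be congruent modulo $W$. By Lemma \ref{meet}, all differences $y_i-y_j$, $i\neq j$, are in $F'$. If $s=1$ we glue a triangle to $G'$, so let $s\geq2$.

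As no plane contains four DPs, the forms $a_i=y_i-y_0$, $i\geq1$, give distinct edges of $G'$. Any two of these meet, since $a_i,a_j,a_i-a_j$ is a triangle. So they have a common vertex, or $s=3$ and they form a triangle. In the latter case $a_1,a_2,a_3$ are the only DPs in their plane, so that the difference of any two is proportional to the third. Then $a_3=\kappa(a_1-a_2)$, and $a_1-a_3\in\langle a_2\rangle$ gives $\kappa=1$. But now $a_2-a_3=2a_2-a_1\notin\langle a_1\rangle$, which is a contradiction.

Thus $a_i=\kappa_i(z_{v_i}-z_{v_0})$ for distinct vertices $v_0,\ldots,v_s$. Since $a_i-a_j$ is proportional to an edge, the $\kappa_i$ are equal and the $v_i$ form a clique. Rescale so that $\kappa_i=1$. Then $z_*=z_{v_i}-y_i$ does not depend on $i$, and $F$ is represented by $G'$ with a new vertex $*$ joined to $v_0,\ldots,v_s$.

The clique lies in a complete tile $K$ of $G'$. Suppose $K$ has another vertex $v$. Lemma \ref{meet}, applied to the cycle $(*,v_0,v,v_1)$ and the path $(*,v_2,v)$, shows that $z_v-z_*$ is a DP. It lies in $F\setminus F'$ and is none of the $y_i$, which is impossible. So the new graph arises from $G'$ by adding one vertex to the tile $K$, and it is tiled.
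\end{proof}

Conversely, let $G$ be a closed graph on $\{0,\ldots,n\}$. Put $z_0=0$, and let $z_1,\ldots,z_n$ be a basis of $V$. Let $D(G)$ be the vector space of homogeneous quadratic vector fields for which every $P_e$, $e\in G$, is a DP. For every $G$ this space contains the decoupled system
\begin{equation}\label{star}
\theta_*:\quad\dot z_i=z_i^2,\qquad i=1,\ldots,n.
\end{equation}
By Lemma \ref{supp}, the DPs of $\theta_*$ are the forms $z_u-z_v$, $0\leq u<v\leq n$. Their cofactors are $z_u+z_v$. We obtain all generic properties of $D(G)$ by deforming $\theta_*$.

\begin{proposition}[Sufficiency]\label{suff}
Let $n\geq3$. The members of a nonempty Zariski open subset of $D(G)$ have no DPs other than the $P_e$, $e\in G$.
\end{proposition}
\begin{proof}
For $\ell=z_u-z_v$, define a linear map on $V/\langle\ell\rangle$ by
\[
J_\ell(w)=\theta_*w-(z_u+z_v)w \mod \ell .
\]
It sends the basis elements $z_a-z_u$, $a\neq u,v$, to their squares. So it is injective, and its image contains no product of two different basis elements.

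Suppose that $uv$ is not an edge. By Menger's theorem, and because $n\geq3$, there are two distinct vertices $a,b\notin\{u,v\}$ which separate $u$ from $v$. Let $U$ be the component of $u$ in $G-\{a,b\}$. Following \cite{Mue}, put $q_i=(z_i-z_a)(z_i-z_b)$ for $i\in U$ and $q_i=0$ otherwise. The vector field $z_i-z_j\mapsto q_i-q_j$ lies in $D(G)$, and it maps $\ell$ to $(z_a-z_u)(z_b-z_u)$. Hence a generic $\eta\in D(G)$ satisfies
\begin{equation}\label{obs}
(\eta\ell \bmod \ell)\notin\operatorname{im}J_\ell\quad\text{for all non-edges }\ell .
\end{equation}

The members of $D(G)$ with a further DP form a constructible set. If the proposition fails, this set contains a nonempty Zariski open set $O$. Choose $\eta$ satisfying \eqref{obs} with $\theta_*+\eta\in O$. Then $\theta_*+\epsilon\eta$ has a further DP $\ell_\epsilon$ for all small $\epsilon\neq0$. Along a sequence $\epsilon\to0$, and after scaling, $\ell_\epsilon$ converges to some $\ell\neq0$, and its cofactor $C_\epsilon$ to some $C$. So $\ell$ is a DP of $\theta_*$. We may assume that $\ell=z_u-z_v$ and $\ell_\epsilon=\ell+w_\epsilon$, with $w_\epsilon\to0$ in a fixed complement of $\langle\ell\rangle$. Modulo $\ell$, the Darboux equation reads
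\[
J_\ell(w_\epsilon)+\epsilon\,\eta\ell=(C_\epsilon-C)w_\epsilon-\epsilon\,\eta w_\epsilon=o(|w_\epsilon|).
\]
If $uv$ is an edge, then $\eta\ell\equiv0$. This forces $w_\epsilon=0$ for small $\epsilon$, so $\ell_\epsilon$ is not a further DP. If $uv$ is not an edge, then $w_\epsilon=O(\epsilon)$ and $\eta\ell\equiv-\lim J_\ell(w_\epsilon/\epsilon)$, contrary to \eqref{obs}.
\end{proof}

\section{Classification of $n$-component LV-systems, for all $n$}\label{s4}
The hypergraph of a system of finite type has vertices $1,\ldots,n$. Its hyperedges are the supports of the DPs other than the $x_i$. The {\em class} $X_H$ is the set of matrices $\A$ of finite type with hypergraph exactly $H$, and $H$ is {\em admissible} if $X_H\neq\emptyset$. Two admissible hypergraphs are {\em LV-equivalent} if a member of one class is linearly equivalent to a member of the other.

Let $T$ be a spanning tree of a graph $G$. We define a hypergraph $H(G,T)$ whose vertices are the edges of $T$. For each edge $uv$ of $G$ outside $T$ it has one hyperedge, namely the path in $T$ from $u$ to $v$.

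\subsection{Admissibility, equivalence and parameters}
\begin{theorem}\label{main}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item A hypergraph of order $n$ is admissible if and only if it is isomorphic to $H(G,T)$, for a closed graph $G$ on $n+1$ vertices and a spanning tree $T$.
\item For closed graphs $G$ and $G'$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H(G,T)$ and $H(G',T')$ are LV-equivalent;
\item $G$ and $G'$ have isomorphic cycle matroids;
\item there is a bijection between their edges which matches the tiles of $G$ with isomorphic tiles of $G'$, and which on each complete tile is induced by a bijection of vertices.
\end{enumerate}
\item If the closed graph $G$ has $c$ blocks, then the class of $H(G,T)$ is irreducible, of dimension
\begin{equation}\label{dim}
n+c(n-1)+\#\{\text{complete tiles}\}+\sum_{\text{tiles }C_m}\binom{m-1}{2}.
\end{equation}
Its generic member has $\det\A\neq0$.
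\end{enumerate}
\end{theorem}
\begin{proof}
(a) If $G$ represents the DPs, then the variables form a spanning tree $T$, and the support of $z_u-z_v$ is the path in $T$ from $u$ to $v$. Now use Props.~\ref{nec} and \ref{suff}.

(b) The matroid of DPs of a member of $X_{H(G,T)}$ is graphic, by Prop.~\ref{nec}, and hence binary. A binary matroid is determined by the supports of its elements in one basis. So this matroid is the cycle matroid of $G$, and (i) implies (ii). Given (ii), take as new variables the DPs which correspond to $T'$. This transforms any member of $X_{H(G,T)}$ into a member of $X_{H(G',T')}$.

The induced cycles are the circuits which are flats. The cliques of order $m$ are the flats of rank $m-1$ with $\binom m2$ elements. So a matroid isomorphism matches the tiles. On a complete tile it is induced by a bijection of vertices: this is clear for $K_3$, and is Whitney's theorem for 3-connected graphs otherwise \cite{Ox}. Thus (ii) implies (iii). The converse holds because the cycles inside tiles span the binary cycle space.

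(c) We first compute $\dim D(G)$. The space $V$ is the direct sum of the spans of the blocks, and $\theta$ can be prescribed on each of them independently. Let $B$ be a block and $e\in B$. By Lemma \ref{basic}(c), on $\langle B\rangle$ we have $\theta=C\E+\theta'$. Here $C\in V$ is arbitrary, and $\theta'$ lies in the space $D_e(B)$ of members of $D(B)$ which annihilate $P_e$. The dimension $\delta(B)$ of $D_e(B)$ does not depend on $e$, as this space is a complement of the multiples of $\E$ in $D(B)$.

If $B$ arises by gluing a tile $t$ to $B'$ along $e$, then $\langle B'\rangle\cap\langle t\rangle=\langle P_e\rangle$, and so $D_e(B)=D_e(B')\oplus D_e(t)$. Hence
\[
\dim D(G)=cn+\sum_t\delta(t).
\]
Every skew-symmetric matrix can occur in Lemma \ref{basic}(b), so $\delta(C_m)=\binom{m-1}2$. For $K_m$, take a star as basis, so that all $x_i-x_j$ are DPs. By \eqref{out}, the off-diagonal entries in each column of the matrix are equal, and we remove them by subtracting a multiple of $\E$. By \eqref{in}, the diagonal entries are then equal. So $\delta(K_m)=1$.

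By the theorem of Brylawski and Lucas \cite[Chapter 6]{Ox}, two complex matrices $[I|N]$ and $[I|N']$ which represent the same labelled binary matroid differ by a scaling of rows and columns. Thus $X_H$, with $H=H(G,T)$, is obtained by scaling the variables in those members of $D(G)$ which have no further DPs. By Prop.~\ref{suff}, it is irreducible. A scaling preserves all the lines $\langle P_e\rangle$ precisely when it is constant on each hyperedge, that is, on each block. Therefore $\dim X_H=\dim D(G)+n-c$, which is \eqref{dim}.

Finally, the rows of $\A$ are the cofactors of the edges of $T$. For $\theta_*$ these are the forms $z_u+z_v$, $uv\in T$, which span $V$ because $z_0=0$. So $\det\A$ does not vanish identically on $D(G)$.
\end{proof}

\subsection{Integrals}
The product $\prod_eP_e^{\mu_e}$ is an integral when $\sum_e\mu_eC_{P_e}=0$. We call it a Darboux integral. If $\det\A\neq0$ and $H$ has $k$ hyperedges, the exponent vectors $\mu$ form a space of dimension $k$.

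\begin{proposition}\label{int}
For any member of $X_{H(G,T)}$ with $\det\A\neq0$, the number of functionally independent Darboux integrals is
\[
\#\{\text{tiles }C_m\}+\sum_{\text{tiles }K_m}(m-2)\ =\ n-c-\sum_{\text{tiles }C_m}(m-3).
\]
It equals $n-1$ if and only if $G$ has one block and all its tiles are complete.
\end{proposition}
\begin{proof}
Fix a generic point $\p$. The logarithmic differential of the integral at $\p$ is $\sum_e\mu_eP_e/P_e(\p)$. It vanishes precisely when $\lambda_e=\mu_e/P_e(\p)$ defines an element of the $k$-dimensional space $\Lambda$ of linear relations between the $P_e$. So the required number is $k-\dim\ker\Phi=\operatorname{rank}\Phi$, where
\[
\Phi:\Lambda\to V,\qquad \Phi(\lambda)=\sum_e\lambda_eP_e(\p)C_{P_e}.
\]
The space $\Lambda$ is spanned by the circuits inside tiles. For a tile $t$, let $V_t$ consist of the forms in $\langle t\rangle$ which vanish at $\p$. The $V_t$ form a direct sum, since the span of each new tile meets the span of the earlier part of its block in a line $\langle P_e\rangle$, and $P_e(\p)\neq0$.

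In the notation of Lemma \ref{basic}(b), $\Phi$ sends a circuit in $t$ to $\sum_{i,j}S_{i,j}P_i(\p)P_j\in V_t$, and $S\neq0$ by Lemma \ref{basic}(a). So a tile $C_m$ contributes 1 to the rank. In a tile $K_m$, let $P_1,\ldots,P_{m-1}$ be a star. The triangles through $P_1$ give nonzero multiples of $P_1(\p)P_j-P_j(\p)P_1$. These span $V_t$, so the tile contributes $m-2$. The second expression follows because a tile with $m$ vertices adds $m-2$ to the rank of its block.
\end{proof}

\subsection{The number of classes}
Let $\Gamma_t$ be the automorphism group of the cycle matroid of a tile $t$. It consists of all permutations of the edges for $C_m$, and of those induced by vertex permutations for $K_m$. Let $\Gamma'_t$ be the stabiliser of an edge, acting on the other edges. If $t$ has $m$ vertices and $l$ edges, put $w_t=x^{m-2}q^{l-m+1}$. We write $Z(\Gamma;R)$ for the cycle index of $\Gamma$ with $R(x^j,q^j)$ substituted for the $j$th variable, and $\operatorname{Exp}B=\exp\sum_{j\geq1}B(x^j,q^j)/j$.

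\begin{proposition}\label{count}
Define power series $B,R,U$ in $x$ recursively by
\[
B=\sum_tw_tZ(\Gamma'_t;R),\qquad R=\operatorname{Exp}B,\qquad U=R+\sum_tw_tZ(\Gamma_t;R)-RB,
\]
where $t$ runs over the isomorphism types of tiles. For $n\geq3$, the number of LV-equivalence classes of admissible hypergraphs of order $n$ and size $k$ is the coefficient of $x^nq^k$ in $\operatorname{Exp}(xU)$.
\end{proposition}
\begin{proof}
We count blocks up to the bijections of Theorem \ref{main}(b)(iii), with weight $\prod_tw_t$. The incidence graph of the edges and tiles of a block is a tree. By P\'olya's theorem \cite{HP}, $R$ counts blocks with a marked edge, and $B$ counts those in which this edge lies in exactly one tile. Likewise $\sum_tw_tZ(\Gamma_t;R)$ counts blocks with a marked tile, and $RB$ counts blocks with a marked incident pair. No automorphism reverses an edge of the incidence tree, so the quotient by the automorphism group is a tree. It has one more vertex than it has edges, and hence $U$ counts each block once. A class is a multiset of blocks, and the rank of a block is one more than its degree in $x$.
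\end{proof}

\begin{example}
The series $U$ starts with
\begin{align*}
U={}&1+qx+(q+q^2+q^3)x^2+(q+q^2+2q^3+q^4+q^6)x^3\\
&+(q+2q^2+3q^3+5q^4+4q^5+q^6+q^7+q^{10})x^4\\
&+(q+2q^2+6q^3+9q^4+13q^5+12q^6+5q^7+4q^8+q^9+q^{11}+q^{15})x^5+\cdots.
\end{align*}
This gives Table \ref{tab}. The rows $n\leq5$ agree with \cite[Table 5]{vdK}. For $n=6$ there are 100 classes with $k>0$.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccccccccccc}
$n\setminus k$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
3&2&1&1\\
4&3&3&3&1&0&1\\
5&4&6&7&7&4&2&1&0&0&1\\
6&5&10&16&20&19&15&7&4&1&1&1&0&0&0&1
\end{tabular}
\caption{\label{tab}LV-equivalence classes of admissible hypergraphs of order $n$ and size $k$.}
\end{table}

\section{Birational equivalence}\label{s5}
Let $\f$ and $\g$ be homogeneous quadratic vector fields, and let $\theta$ be the derivation of $\f$. A rational map $\varphi$ {\em sends orbits of $\f$ to orbits of $\g$} if
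\begin{equation}\label{orb}
\theta\varphi=h\,\g(\varphi)
\end{equation}
for a rational function $h\neq0$, which accounts for a change of time. If $\varphi$ is birational, we call $\f$ and $\g$ {\em birationally equivalent}.

A {\em Darboux point} of $\g$ is a vector $\p\neq0$ with $\g(\p)=\lambda\p$ for some $\lambda\in\C$. The Jacobian satisfies $D\g(\p)\p=2\lambda\p$, so it induces a linear map $K_\p$ on $\C^n/\C\p$. We call $\g$ {\em nonresonant} if, at every Darboux point, $\lambda\neq0$ and $K_\p/\lambda$ has no rational eigenvalue. In other words, $\g$ vanishes only at the origin, and all its Kovalevskaya exponents apart from the trivial one, $-1$, lie outside $\Q$.

\begin{theorem}[Rigidity]\label{rigid}
Let $\f$ and $\g$ be homogeneous quadratic vector fields on $\C^N$ and $\C^n$, with $n\geq2$ and $\g$ nonresonant. If a dominant rational map $\varphi$ satisfies \eqref{orb}, then there are a surjective linear map $\M$ and a linear form $L$ such that
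\[
\varphi(\x)=\frac{\M\x}{h(\x)},\qquad \M\f(\x)=\g(\M\x)+L(\x)\M\x .
\]
\end{theorem}
\begin{proof}
We use three kinds of valuation $v$ on $\C(\x)$: the order along an irreducible hypersurface $Q=0$, the order at the origin, and minus the degree. For a vector, $v$ denotes the minimum over its components. Put $m=v(\varphi)$. As $\g$ vanishes only at the origin, it does not annihilate the leading part of $\varphi$. So $v(\g(\varphi))=2m$, and \eqref{orb} gives
\begin{equation}\label{val}
v(h\varphi)=v(\theta\varphi)-v(\varphi).
\end{equation}

We first show that $h\varphi$ has no pole along $Q=0$. If $Q$ divides $\theta Q$, then $\theta$ does not lower the order along $Q=0$, and the claim follows from \eqref{val}.

Otherwise $\theta$ lowers the order by at most one. So if $h\varphi$ has a pole, then $v(h)=-m-1$. The solution $\x(t)$ of $\dot\x=\f(\x)$ which starts at a general point of $Q=0$ crosses this hypersurface transversally. Therefore
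\[
\y(t):=\varphi(\x(t))=t^m(\p+O(t)),\qquad h(\x(t))=t^{-m-1}(h_0+O(t)),
\]
with $\p\neq0$ and $h_0\neq0$. The leading term of $\dot\y=h\g(\y)$ is $m\p=h_0\g(\p)$. So $\p$ is a Darboux point with $\lambda=m/h_0$, and $m\neq0$.

Write $\y=r(t)\p+\mathbf u(t)$, with $\mathbf u$ in a complement of $\C\p$. Then $r=t^m(1+O(t))$ and
\[
\g(\y)=r^2\lambda\p+rD\g(\p)\mathbf u+\g(\mathbf u).
\]
If $\mathbf u\neq0$, then $\mathbf u=t^j(\mathbf w+O(t))$ with $j>m$ and $\mathbf w\neq0$. Modulo $\p$, the coefficient of $t^{j-1}$ in $\dot\y=h\g(\y)$ gives $j\mathbf w=h_0K_\p\mathbf w$. Then $j/m$ is an eigenvalue of $K_\p/\lambda$, which is excluded. Hence $\mathbf u=0$, and $\g(\varphi)$ is parallel to $\varphi$ along $\x(t)$.

These solutions fill an open set, and $\varphi$ is dominant. So $\g(\y)$ is parallel to $\y$ for all $\y$. This means that $\g(\y)$ is a linear form times $\y$, and it vanishes on a hyperplane. This contradicts nonresonance.

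Thus $h\varphi$ is polynomial. Since $\theta$ raises the degree by at most one, \eqref{val} shows that $h\varphi$ has degree at most one. Since $\theta$ raises the order at the origin by at least one, $h\varphi$ vanishes there. So $h\varphi=\M\x$, and $\M$ is surjective because $\varphi$ is dominant. Substitution in \eqref{orb} gives
\[
\M\f(\x)-\g(\M\x)=\frac{\theta h}{h}\,\M\x .
\]
The vector $\M\x$ has two coprime components. So $L=\theta h/h$ is a polynomial, and by homogeneity it is a linear form.
\end{proof}

A property holds for a {\em very general} member of a class if it holds outside countably many proper Zariski closed subsets. The classes are far from generic among quadratic vector fields, so we have to check that their DPs force no resonance.

\begin{proposition}\label{nonres}
For every admissible hypergraph $H$ of order $n\geq3$, a very general member of $X_H$ is nonresonant.
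\end{proposition}
\begin{proof}
The vector fields which have a Darboux point with $\lambda=0$ form a Zariski closed set, as this set is the projection of a closed set along $\mathbb P^{n-1}$. For each $\rho\in\Q$, the same holds for the set $Y_\rho$ of fields which have a Darboux point with $\det(K_\p-\rho\lambda)=0$. Let $H=H(G,T)$. The closure of $X_H$ is irreducible and contains $D(G)$. So it suffices to find one nonresonant member of $D(G)$.

The Darboux points of \eqref{star} are the multiples of the nonzero vectors with entries in $\{0,1\}$. At such a vector $\lambda=1$, and the eigenvalues of $K_\p$ lie in $\{0,2\}$. So there are finitely many Darboux lines, and each eigenvalue $\mu$ of $K_\p-\lambda$ equals $\pm1$.

Now pass to $\theta_*+L\E\in D(G)$. This keeps the Darboux points, and it adds $L(\p)$ to both $\lambda$ and $K_\p$. The eigenvalues of $K_\p/\lambda$ become
\[
1+\frac{\mu}{1+L(\p)} .
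\]
For $L=\sqrt2(z_1+\cdots+z_n)$, the number $1+L(\p)$ is irrational at each of the above vectors. So this member is nonresonant.
\end{proof}

\begin{theorem}\label{bir}
Let $H$ be admissible of order $n\geq3$, and let $\g$ be a nonresonant member of $X_H$, for instance a very general one. Every LV-system \eqref{LV} which is birationally equivalent to $\g$ is of finite type, and its hypergraph is LV-equivalent to $H$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{rigid} with $N=n$ to such a system $\f$. The map $\M$ is invertible, and $P$ is a DP of $\g$ if and only if $P\circ\M$ is a DP of $\f$. So the two matroids of DPs are isomorphic, and Theorem \ref{main}(b) applies.
\end{proof}

A tree $\tau$ on $n$ vertices equals $H(G,T)$, where $G$ is the cone over $\tau$ and $T$ is the star at the apex. This graph has one block, and its tiles are $n-1$ triangles. By \eqref{dim}, the class $X_\tau$ has dimension $3n-2$. It is therefore dense in the family of tree-systems of $\tau$.

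\begin{corollary}\label{trees}
\begin{enumerate}[(a)]
\item If the trees $\tau$ and $\tau'$ are not isomorphic, they are not LV-equivalent. Moreover, a very general member of $X_\tau$ is not birationally equivalent to any member of $X_{\tau'}$.
\item For every $n\geq5$ there is a superintegrable class with $3n-2$ parameters whose very general member is not birationally equivalent to a member of $X_\tau$, for any tree $\tau$.
\end{enumerate}
\end{corollary}
\begin{proof}
Call an edge private if it lies in only one triangle. In the cone over $\tau$, each triangle contains exactly one edge of $\tau$, and this edge is private.

(a) Let $\sigma$ be a bijection between the edges of the two cones as in Theorem \ref{main}(b)(iii). Interchanging two private edges of a triangle preserves all triangles. So we may assume that $\sigma$ maps the edges of $\tau$ to those of $\tau'$. It then matches the edges at the two apexes, that is, the vertices of $\tau$ and $\tau'$. Two vertices are adjacent precisely when their edges to the apex share a triangle. Hence $\tau\cong\tau'$. The second claim follows from Theorem \ref{bir}.

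(b) Glue a triangle to each edge of a triangle, and then glue on $n-5$ more triangles in any way. By \eqref{dim} and Prop.~\ref{int}, the class has $3n-2$ parameters and its generic member has $n-1$ independent integrals. The central triangle has no private edge, so the hypergraph is not LV-equivalent to a tree. Now apply Theorem \ref{bir}.
\end{proof}

Part (a) contains Conjecture 12 of \cite{vdK}. For $n=5$, the class in (b) is the 13-parameter system found there. The next example shows that nonresonance cannot be omitted from Theorem \ref{bir}.

\begin{example}\label{special}
Consider the LV-systems
\[
\dot x_1=0,\quad\dot x_j=jx_j(x_j-x_1),\qquad\text{and}\qquad \dot y_1=0,\quad\dot y_j=jy_1y_j,
\]
where $j=2,\ldots,n$. By Lemma \ref{supp}, both are of finite type. The hypergraph of the first is the star with centre $1$, and that of the second has no hyperedges. Yet they are conjugate under the birational map $y_1=x_1$, $y_j=1-x_1/x_j$.
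\end{example}

\section{Concluding remarks}
For every $n\geq3$, the classes of $n$-component homogeneous LV-systems of finite type correspond, up to equivalence, to the cycle matroids of closed graphs on $n+1$ vertices. In particular, such a system has at most $\binom n2$ additional DPs, with equality only for $K_{n+1}$. The number of parameters and the number of independent Darboux integrals can be read off from the blocks and tiles. For nonresonant systems the matroid is a birational invariant, so Prop.~\ref{count} also counts the classes up to birational equivalence of their very general members.

Like \cite{vdK}, we have not classified the special systems which have a pencil of linear DPs. Prop.~\ref{int} counts only the integrals built from linear DPs. We have also left open the birational classification of resonant systems, which by Example \ref{special} does not respect LV-equivalence.

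\begin{thebibliography}{99}
\bibitem{Bru} M. Brunella, {\em Birational Geometry of Foliations}, IMPA Monographs 1, Springer, 2015.
\bibitem{CO} C. Crenshaw and J. Oxley, A binary-matroid analogue of a graph connectivity result of Jamison and Mulder, arXiv:2306.07386.
\bibitem{Gor} A. Goriely, {\em Integrability and Nonintegrability of Dynamical Systems}, World Scientific, 2001.
\bibitem{HP} F. Harary and E.M. Palmer, {\em Graphical Enumeration}, Academic Press, 1973.
\bibitem{vdK} P.H. van der Kamp, Hypergraphs and Lotka-Volterra systems with linear Darboux polynomials, arXiv:2411.18264.
\bibitem{trees} P.H. van der Kamp, G.R.W. Quispel and D.I. McLaren, Trees and superintegrable Lotka-Volterra families, arXiv:2311.15169.
\bibitem{Mue} L. M\"uhlherr, Separator-based derivations of graphic arrangements, arXiv:2504.19893.
\bibitem{Ox} J. Oxley, {\em Matroid Theory}, 2nd edition, Oxford University Press, 2011.
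\bibitem{PS} J.V. Pereira and P.F. S\'anchez, Transformation groups of holomorphic foliations, Comm. Anal. Geom. 10 (2002) 1115--1123.
\bibitem{QTMK} G.R.W. Quispel, B.K. Tapley, D.I. McLaren and P.H. van der Kamp, Linear Darboux polynomials for Lotka-Volterra systems, trees and superintegrable families, J. Phys. A: Math. Theor. 56 (2023) 315201.
\bibitem{Toh} \c{S}. Toh\u{a}neanu, Projective duality of arrangements with quadratic logarithmic vector fields, arXiv:1405.2122.
\end{thebibliography}

\end{document}
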